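\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Multiplicativity of Shintani descent and almost characters of\\ neutrally unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\D}{\mathscr{D}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
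\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FunG}{\operatorname{Fun}([G],F)}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Deshpande's theorem on algebraic groups over $\Fq$ with unipotent neutral component: the $m$-th Shintani basis stabilizes for sufficiently divisible $m$, and it then consists of the trace functions of the Frobenius-stable character sheaves. The proof rests on the fact that Shintani descent, defined on complexes of all degrees at once, respects convolution. Within an $\mathbb{L}$-packet, the Shintani bases in question are therefore obtained from the trace functions of character sheaves by convolving with the powers of a single class function. Kronecker's argument on algebraic integers shows that this function has finite order.
\end{abstract}

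\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\ell\neq p$ be a second prime. Let $G$ be an algebraic group over $\overline{\mathbb{F}}_q$ with an $\Fq$-Frobenius $F$. We assume throughout that $G$ is \emph{neutrally unipotent}, meaning that $G^\circ$ is unipotent. We replace $G$ by its perfectization, so that $F$ is an automorphism. Functions, representations and sheaves have coefficients in $\Ql$.

Shintani descent turns the $F$-stable irreducible characters of $G^{F^m}$ into class functions on $G^F$. It was introduced in \cite{Shi} for $GL_n$, developed in \cite{S}, and defined for arbitrary disconnected groups in \cite{De2}. We first recall this last definition.

\subsection{Shintani descent and pure inner forms}\label{s:def}

Let $\tG=G\rtimes F^{\Z}$. If $m\geq1$ and $\g\in GF^m$, then conjugation by $\g$ is a Frobenius map of $G$, and the finite group $G^\g$ of its fixed points is a pure inner form of $G^{F^m}$. By Lang's theorem $GF^m$ is a finite union of $G$-conjugacy classes. We write $\Irrep(G,F^m)$ for the disjoint union of the sets $\Irrep(G^\g)$ over representatives $\g$ of these classes. Conjugation by $F$ permutes this set.

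Let $R=\{(x,y)\in G\times GF\mid xy=yx\}$, and let $\FunG$ be the space of functions on $R$ invariant under simultaneous conjugation by $G$. Convolution in the variable $x$ makes it a commutative algebra, the product of the algebras of class functions on the pure inner forms $G^y$. It carries a Hermitian product (for a chosen identification $\Ql\cong\mathbb{C}$) and a twisting operator:
\[
\langle f,f'\rangle=\sum_{(x,y)\in G\backslash R}\frac{f(x,y)\overline{f'(x,y)}}{|\Stab_G(x,y)|},
\qquad (\Theta f)(x,y)=f(x,xy).
\]

A representation $W\in\Irrep(G^\g)\subset\Irrep(G,F^m)$ is $F$-stable exactly when the centralizer $Z(\g)$ of $\g$ in $\tG$ meets $GF$ and $W$ extends to $Z(\g)$. In that case $Z(\g)/G^\g\cong\Z$, so there are $m$ extensions on which the central element $\g$ acts trivially. Choose one and call it $\widetilde W$. It is a representation of the finite group $Z(\g)/\g^\Z$.

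\begin{defn}\label{d:sh}
The Shintani descent of $W\in\Irrep(G,F^m)^F$ is the function $\Sh_m(W)\in\FunG$ which vanishes at $(x,y)$ unless $xy^m$ is $G$-conjugate to $\g$, and which satisfies
\[
\Sh_m(W)(x,y)=\tr(y^{-1},\widetilde W)\qquad\text{if } xy^m=\g .
\]
It is well defined up to an $m$-th root of unity. These functions form the \emph{$m$-th Shintani basis} of $\FunG$.
\end{defn}

This is the definition of \cite[\S2.6, \S3.1]{De2}. Indeed, for $y=hF$ we have $xy^m=xhF(h)\cdots F^{m-1}(h)\cdot F^m$, so $(x,y)\mapsto(xy^m,y)$ is the inverse norm map used there.

\subsection{The main theorem}

Let $CS(G)$ be the set of character sheaves on $G$ in the sense of Boyarchenko and Drinfeld \cite{BD} (see \S\ref{s:packets}). A character sheaf $C$ with an isomorphism $\psi:F^*C\to C$ has a trace function $T_{C,\psi}\in\FunG$. Our aim is a new proof of the main theorem of \cite{De2}.

\begin{thm}[Deshpande]\label{t:main}
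Let $G$ be a neutrally unipotent group with an $\Fq$-Frobenius $F$.\\
(i) There is an integer $m_0\geq1$ such that, up to scaling their elements by roots of unity, the $m$-th Shintani bases coincide for all positive multiples $m$ of $m_0$. Their elements are called almost characters.\\
(ii) Every almost character is an eigenvector of $\Theta$.\\
(iii) Each $C\in CS(G)^F$ has an isomorphism $\psi_C:F^*C\to C$, unique up to a root of unity, for which $T_{C,\psi_C}$ is an almost character (and so has norm $1$). The map $C\mapsto T_{C,\psi_C}$ is a bijection from $CS(G)^F$ onto the set of almost characters.
\end{thm}

The proof in \cite{De2} compares the matrices which express the two bases in terms of irreducible characters. It needs an inner product formula, a compatibility between twists and module traces, and the positivity of a spherical structure. It then uses obstruction theory to build a spherical braided $\Z/n\Z$-crossed category, and applies Vafa's theorem on twists to its equivariantization. This method is developed for abstract modular categories in \cite{De3}, and the theorem is extended to neutrally solvable groups in \cite{De4}.

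We use none of these steps. We attach a function $S(X)\in\FunG$ to every equivariant Weil complex $X$ on every coset $GF^a$, in such a way that $S(X*Y)=S(X)*S(Y)$. Each $F$-stable $\mathbb{L}$-packet has an invertible object $E$ on some coset $GF^n$ with $n\geq1$. Its part of the $nk$-th Shintani basis then consists of the functions
\[
T_{C,\psi_C}*S(E)^{*k},
\]
where $C$ runs over the $F$-stable character sheaves in the packet. The central characters of these functions are algebraic integers whose conjugates are bounded independently of $k$. This forces the nonzero eigenvalues of $S(E)$ to be roots of unity, and the theorem follows.

Several ingredients come from earlier work. An invertible object, and the bijection given by convolving with its powers, already appear in \cite[\S7.3, \S8]{De2}. The multiplicativity of $S$ extends the module property observed in \cite[\S2.8, \S3.1]{De2}, and the computation for (ii) is that of \cite[\S3.3]{De2}. The rigidity statement in Lemma \ref{l:dual} is also known: it is used in \cite[\S7.1]{De2}, and a general criterion of this kind is in \cite[\S2]{DM}. We prove all of these in the form we need. Apart from the standard formalism of sheaves and categories, we quote only the basic properties of $\mathbb{L}$-packets (Theorems \ref{t:bd} and \ref{t:b}) and Ocneanu rigidity (Theorem \ref{t:oc}).

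In \S\ref{s:prel} we fix notation for Weil complexes and their twists, and in \S\ref{s:sh} we prove multiplicativity and integrality. In \S\ref{s:nu} we reduce Theorem \ref{t:main} to a statement about one packet. The object $E$ is constructed in \S\ref{s:cat}, and the proof is finished in \S\ref{s:end}.

\section{Preliminary constructions}\label{s:prel}

\subsection{Complexes on the cosets $GF^a$}

For $a\in\Z$, let $\D_a=\D_G(GF^a)$ be the derived category of constructible complexes on $GF^a$ equivariant under conjugation by $G$. We say that its objects have \emph{degree} $a$. Multiplication in $\tG$ defines the convolution with compact supports $*:\D_a\times\D_b\to\D_{a+b}$, whose unit is the delta sheaf $\delta_1$. Pullback along conjugation by $F$ is an autoequivalence $F^*$ which preserves degrees and convolution.

For $a\geq1$ the $G$-orbits in $GF^a$ are open and closed, and have finite stabilizers. Hence $\D_a$ is a semisimple abelian category. Its simple objects are the shifts $W_{loc}[j]$ of the equivariant local systems attached to the $W\in\Irrep(G,F^a)$, and $W$ is $F$-stable if and only if $F^*W_{loc}\cong W_{loc}$. Inversion in $\tG$ shows that $\D_{-a}$ is semisimple as well.

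A \emph{Weil complex} is an object $X\in\D_a$ with an isomorphism $\psi_X:F^*X\to X$. Equivalently, the equivariant structure is extended from $G$ to $\tG$. Thus each $z\in\tG$ acts by maps $X_x\to X_{zxz^{-1}}$, with $F^{-1}$ acting by $\psi_X$. A convolution of Weil complexes is a Weil complex. For commuting elements $x\in GF^a$ and $y\in GF$ we put
\[
T_X(x,y)=\tr(y^{-1},X_x),
\]
the alternating trace on cohomology. For $a=0$ this is the usual trace function $T_{X,\psi_X}\in\FunG$.

\subsection{Twists and braidings}

Let $X,Y$ be Weil complexes of degrees $a,b$. We use the twist and the braiding of \cite{BD}, for the group $\tG$. The twist $\theta_X:X\to X$ is the action of $x$ on $X_x$. The braiding $c_{X,Y}:X*Y\to Y*X$ is induced by the map $(x_1,x_2)\mapsto(x_1x_2x_1^{-1},x_1)$ together with the action of $x_1$ on $Y$. If $a=0$, this formula uses only the $G$-equivariance of $Y$, so objects of $\D_0$ commute with objects of every $\D_b$.

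We write $t(X)=\theta_X$ and $\beta(X,Y)=c_{Y,X}\,c_{X,Y}$. In our applications these are endomorphisms of simple objects, hence scalars.

\begin{lem}\label{l:twist}
Let $X,Y,Z$ be Weil complexes, with $X$ and $Y$ of degrees $a$ and $b$.\\
(i) We have $t(X*Y)=\beta(X,Y)\circ(t(X)*t(Y))$.\\
(ii) If $\beta(X,Z)$ and $\beta(Y,Z)$ are scalars, then $\beta(X*Y,Z)=\beta(X,Z)\beta(Y,Z)$.\\
(iii) Multiplying $\psi_X$ by $\lambda\in\Ql^\times$ multiplies $T_X$ by $\lambda$ and $t(X)$ by $\lambda^{-a}$. It multiplies $\beta(X,X)$ by $\lambda^{-2a}$ and, if $Y$ is left unchanged, $\beta(X,Y)$ by $\lambda^{-b}$.
\end{lem}
\begin{proof}
Over a pair $(x_1,x_2)$, the right side of (i) acts on $X$ by $(x_1x_2x_1^{-1})x_1$ and on $Y$ by $x_1x_2$. So it acts on both by $x_1x_2$, as does the left side. Part (ii) follows from the hexagon identities
\[
c_{X*Y,Z}=(c_{X,Z}*1)(1*c_{Y,Z}),\qquad c_{Z,X*Y}=(1*c_{Z,Y})(c_{Z,X}*1),
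\]
which are immediate from the definition. For (iii), note that the action on $X$ of an element of $GF^d$ is multiplied by $\lambda^{-d}$.
\end{proof}

\section{Shintani descent of complexes}\label{s:sh}

\subsection{Multiplicativity}

\begin{defn}
For a Weil complex $X$ of any degree $a\in\Z$, define $S(X)\in\FunG$ by
\[
S(X)(x,y)=T_X(xy^a,y).
\]
In particular $S(X)=T_X$ in degree $0$.
\end{defn}

\begin{prop}\label{p:mult}
For all Weil complexes $X$ and $Y$ we have $S(X*Y)=S(X)*S(Y)$.
\end{prop}
\begin{proof}
Let $a,b$ be the degrees and let $(x,y)\in R$. The stalk of $X*Y$ at $xy^{a+b}$ is the compactly supported cohomology of $X\boxtimes Y$ on the variety
\[
\{(x_1,x_2)\in GF^a\times GF^b\mid x_1x_2=xy^{a+b}\}.
\]
Conjugation by $y$ is a Frobenius map of this variety. Its fixed points are the pairs $(g_1y^a,g_2y^b)$ with $g_1,g_2\in G^y$ and $g_1g_2=x$. The Grothendieck--Lefschetz trace formula gives
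\[
T_{X*Y}(xy^{a+b},y)=\sum_{\substack{g_1,g_2\in G^y\\ g_1g_2=x}}T_X(g_1y^a,y)\,T_Y(g_2y^b,y).\qedhere
\]
\end{proof}

\begin{lem}\label{l:recog}
Let $X$ be a Weil complex of degree $m\geq1$ with underlying object $W_{loc}[j]$, where $W\in\Irrep(G,F^m)$. If $t(X)$ is a root of unity, then $S(X)$ is $\Sh_m(W)$ times a root of unity.
\end{lem}
\begin{proof}
By Lemma \ref{l:twist}(iii), after multiplying $\psi_X$ by a root of unity we may assume that $t(X)=1$. Let $W$ be a representation of $G^\g$. The stalk $X_\g[-j]$ is an extension of $W$ to $Z(\g)$ on which $\g$ acts trivially, so it can serve as $\widetilde W$ in Definition \ref{d:sh}. Then $S(X)=(-1)^j\Sh_m(W)$.
\end{proof}

\subsection{Integrality}

For $V\in\Irrep(G^y)\subset\Irrep(G,F)$, let
\[
\omega_V(f)=\sum_{x\in G^y}f(x,y)\,\frac{\chi_V(x)}{\chi_V(1)}
\]
be the scalar by which $f\in\FunG$ acts on $V$. Together the $\omega_V$ give an algebra isomorphism from $\FunG$ to a finite product of copies of $\Ql$.

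\begin{lem}\label{l:int}
The functions $\Sh_m(W)$, for $W\in\Irrep(G,F^m)^F$, are orthonormal. For $V\in\Irrep(G^y)$, the number $\omega_V(\Sh_m(W))$ is an algebraic integer whose complex conjugates all have absolute value at most $|G^y|^{3/2}$.
\end{lem}
\begin{proof}
Fix any identification $\Ql\cong\mathbb{C}$. The map $(x,y)\mapsto(xy^m,y)$ is a $G$-equivariant bijection from $R$ to the set of commuting pairs in $GF^m\times GF$. So representations attached to different classes in $GF^m$ have descents with disjoint supports. If $W$ and $W'$ are both attached to $\g$, then
\[
\langle\Sh_m(W),\Sh_m(W')\rangle=\frac1{|G^\g|}\sum_{z\in Z(\g)\cap GF}\chi_{\widetilde W}(z^{-1})\overline{\chi_{\widetilde W'}(z^{-1})}.
\]
This is the trace of any one of the elements $z^{-1}$ on $\Hom_{G^\g}(\widetilde W',\widetilde W)$. By Schur's lemma it is $1$ if $W=W'$ and $0$ otherwise.

In particular $f=\Sh_m(W)$ satisfies $|f(x,y)|^2\leq|\Stab_G(x,y)|\leq|G^y|$, and so $|\omega_V(f)|\leq|G^y|^{3/2}$. Since the identification with $\mathbb{C}$ was arbitrary, this bounds every conjugate. Finally, the values of $f$ are sums of roots of unity, and class sums act on $V$ by algebraic integers. Hence $\omega_V(f)$ is an algebraic integer.
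\end{proof}

\section{Shintani descent and $\mathbb{L}$-packets}\label{s:nu}

\subsection{Recollections on $\mathbb{L}$-packets}\label{s:packets}

Let $\widehat G$ be the set of isomorphism classes of minimal idempotents in $\D_0=\D_G(G)$. For $e\in\widehat G$, let $e\D_a\subset\D_a$ be the full subcategory of objects $X$ with $e*X\cong X$. Let $\mathbb{D}^-$ be Verdier duality composed with pullback along inversion. The following is \cite[Thm.~1.15, Prop.~1.19]{BD}. For neutrally unipotent groups see \cite[Thm.~2.15]{De1}.

\begin{thm}\label{t:bd}
Every $e\in\widehat G$ is a closed idempotent, that is, some arrow $\delta_1\to e$ becomes an isomorphism after convolution with $e$. There is an integer $n_e$ such that $\mathbb{D}^-e\cong e[-2n_e]$ and such that the full subcategory
\[
\M_e=\{X\in e\D_0\mid X[-n_e]\text{ is perverse}\}
\]
is a fusion category under convolution, with unit $e$. Moreover $e\D_0\cong D^b(\M_e)$.
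\end{thm}

The packet $CS_e(G)$ is the set of isomorphism classes of simple objects of $\M_e$, and $CS(G)$ is the disjoint union of these packets. On the side of representations, put
\[
\Irrep_e(G,F^m)=\{W\in\Irrep(G,F^m)\mid W_{loc}\in e\D_m\}.
\]
The next result is due to Boyarchenko \cite[Thm.~2.17]{B}. For this formulation see \cite[Thm.~2.27]{De1}, applied to the Frobenius $F^m$.

\begin{thm}\label{t:b}
For $m\geq1$, the sets $\Irrep_e(G,F^m)$ with $e\in\widehat G^{F^m}$ are nonempty and partition $\Irrep(G,F^m)$. In particular $\widehat G^F$ is finite.
\end{thm}

\subsection{The theorem for a single packet}

\begin{thm}\label{t:ref}
Let $e\in\widehat G^F$. There are an integer $m_e\geq1$ and isomorphisms $\psi_C:F^*C\to C$, for $C\in CS_e(G)^F$, with the following property. For every positive multiple $m$ of $m_e$ there is a bijection $C\mapsto W_{C,m}$ from $CS_e(G)^F$ to $\Irrep_e(G,F^m)^F$ such that $\Sh_m(W_{C,m})$ is $T_{C,\psi_C}$ times a root of unity.
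\end{thm}

\begin{proof}[Deduction of Theorem \ref{t:main}]
The functor $F^*$ carries the packets of $e$ to the packets of $F^*e$. Hence $CS(G)^F$ and $\Irrep(G,F^m)^F$ are the disjoint unions, over $e\in\widehat G^F$, of the sets $CS_e(G)^F$ and $\Irrep_e(G,F^m)^F$. Let $m_0$ be a common multiple of the finitely many $m_e$. For $m_0\mid m$, Theorem \ref{t:ref} identifies the $m$-th Shintani basis, up to roots of unity, with the family $(T_{C,\psi_C})_{C\in CS(G)^F}$, which does not depend on $m$. This family is therefore orthonormal, and $\psi_C$ is in any case unique up to a scalar because $C$ is simple. This proves (i) and (iii). For (ii), we have
\[
T_C(x,xy)=\tr(y^{-1}x^{-1},C_x)=t(C)^{-1}\,T_C(x,y).\qedhere
\]
\end{proof}

\section{Categorical preliminaries}\label{s:cat}

Fix $e\in\widehat G^F$, and put $\M=\M_e$ and $\C=\bigoplus_{a\in\Z}e\D_a$. Since $e$ is a closed idempotent which commutes with every object, $\C$ is closed under direct summands and is a monoidal category with unit $e$. It is a semisimple abelian category, its unit is simple, and its objects of degree $0$ have duals. We will find an $F$-stable invertible object of positive degree in $\C$.

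\subsection{Duals}

\begin{lem}\label{l:dual}
Let $X\in\C$ be simple of degree $a\geq1$. Then $X$ has a dual: there are $X^\vee\in\C$ and morphisms $\eps:X^\vee*X\to e$ and $\eta:e\to X*X^\vee$ satisfying the two zigzag identities.
\end{lem}
\begin{proof}
Base change and Verdier duality give $\Hom(U*Y,\delta_1)\cong\Hom(U,\mathbb{D}^-Y)$ for $U\in\D_{-b}$ and $Y\in\D_b$. Put $X^\vee=(\mathbb{D}^-X)[2n_e]$, a simple object of $\D_{-a}$. Using $e\cong(\mathbb{D}^-e)[2n_e]$ and $X*e\cong X$, we obtain
\begin{equation}\label{e:weak}
\Hom(U*X,e)\cong\Hom(U*X,\delta_1[2n_e])\cong\Hom(U,X^\vee),
\end{equation}
naturally in $U$. Taking $U=X^\vee*e$ and $U=X^\vee$ gives $\Hom(X^\vee*e,X^\vee)\cong\Hom(X^\vee,X^\vee)\neq0$. So $X^\vee$ is a summand of $X^\vee*e$, and lies in $\C$. The same computation with $X^\vee$ in place of $X$ gives $\Hom(X*X^\vee,e)\cong\Hom(X,X)\neq0$. By semisimplicity there are $i:e\to X*X^\vee$ and $r:X*X^\vee\to e$ with $ri=\id_e$.

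Let $\eps:X^\vee*X\to e$ correspond to $\id_{X^\vee}$ under \eqref{e:weak}. For $U,V\in\C$ consider the natural map
\[
\Phi_{U,V}:\Hom(U,V*X^\vee)\to\Hom(U*X,V),\qquad f\mapsto(1_V*\eps)(f*1_X).
\]
It is bijective for $V=e$ by \eqref{e:weak}. It is then bijective whenever $V$ has a dual $V^\vee$, since adjunction identifies $\Phi_{U,V}$ with $\Phi_{V^\vee*U,e}$. This applies to $V=X^\vee*X$, which has degree $0$. So $\id_{X^\vee*X}=\Phi(f)$ for some $f:X^\vee\to X^\vee*X*X^\vee$, and hence $\id_{X*X^\vee*X}=\Phi(1_X*f)$. Put
\[
\eta=(r*1_{X*X^\vee})\,(1_X*f)\,i.
\]
By naturality $\Phi_{e,X}(\eta)=(r*1_X)(i*1_X)=\id_X$, which is the first zigzag identity. It implies that the injective map $\Phi_{X^\vee,e}$ sends $(\eps*1_{X^\vee})(1_{X^\vee}*\eta)$ to $\eps=\Phi_{X^\vee,e}(\id)$. This gives the second identity.
\end{proof}

\subsection{An invertible object}

We use Ocneanu rigidity in the following form (\cite[Cor.~2.35]{ENO}; see also \cite[\S9.1]{EGNO}).

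\begin{thm}\label{t:oc}
A fusion category over an algebraically closed field of characteristic $0$ has only finitely many indecomposable finite semisimple module categories, up to equivalence.
\end{thm}

\begin{prop}\label{p:inv}
The category $\C$ contains an invertible object $E$ of some degree $n\geq1$ with $F^*E\cong E$.
\end{prop}
\begin{proof}
For a simple object $X\in\C$ of positive degree, let $\N(X)$ be the full subcategory of summands of the objects $C*X$ with $C\in\M$. It is an indecomposable semisimple $\M$-module category with finitely many simple objects.

The algebra $X*X^\vee$, with multiplication $1*\eps*1$, lies in $\M$. Indeed, suppose it has a summand $C[j]$ with $C\in\M$ simple. By duality $X[-j]$ is a summand of $C*X$. Then $\N(X)$ contains $X[-kj]$ for all $k\geq1$, which forces $j=0$. Since $\Hom(C*X,X)\cong\Hom(C,X*X^\vee)$, this algebra is the internal endomorphism algebra of $X$ in $\N(X)$.

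By Theorem \ref{t:b}, $\C$ has simple objects in every positive degree. By Theorem \ref{t:oc}, two of the resulting module categories, in degrees $a<b$, are equivalent. An equivalence takes a simple object $X$ of degree $a$ to a simple object $Y$ of degree $b$, and gives an isomorphism of algebras $A:=X*X^\vee\cong Y*Y^\vee$.

The functor $Z\mapsto X*Z$ on $\C$ has the left adjoint $Z\mapsto X^\vee*Z$, and the associated monad is convolution with $A$. The functor is exact. It kills no nonzero object, because $e$ is a summand of $X^\vee*X$. By Beck's monadicity theorem \cite[VI.7]{M}, it is an equivalence from $\C$ to the category of left $A$-modules in $\C$. The same holds for $Y$. So there are $E_1,E_2\in\C$ and isomorphisms of $A$-modules $X*E_1\cong Y$ and $Y*E_2\cong X$. Then $X*E_1*E_2\cong X$ and $Y*E_2*E_1\cong Y$ as $A$-modules, whence $E_1*E_2\cong e\cong E_2*E_1$. Thus $E_1$ is invertible, of degree $b-a$.

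Finally, $F^*E_1\cong K*E_1$ for an invertible object $K$ of degree $0$. Such objects form a finite group modulo shifts, so $K^{*s}\cong e[j]$ for some $s\geq1$ and some $j$. As $K$ commutes with $E_1$, the object $E=E_1^{*s}$ satisfies $F^*E\cong E[j]$. But $F^*$ preserves cohomological degrees, so $j=0$.
\end{proof}

\section{Completion of the proof}\label{s:end}

We now prove Theorem \ref{t:ref}. Let $E$ and $n$ be as in Proposition \ref{p:inv}. For $k\geq1$, convolution with $E^{*k}$ is an equivalence $e\D_0\to e\D_{nk}$ which commutes with shifts and, up to isomorphism, with $F^*$. Passing to simple objects modulo shift, we obtain a bijection
\[
CS_e(G)^F\to\Irrep_e(G,F^{nk})^F,\qquad C\mapsto W_{C,nk},
\]
where $C*E^{*k}$ is a shift of $(W_{C,nk})_{loc}$.

\subsection{The choice of Weil structures}

The objects $E*E$ and $C*E$ are simple, so $\beta(E,E)$ and $\beta(C,E)$ are nonzero scalars. By Lemma \ref{l:twist}(iii) we can choose first $\psi_E$, and then $\psi_C$ for each $C\in CS_e(G)^F$, so that
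\[
\beta(E,E)=1,\qquad \beta(C,E)\,t(E)=1.
\]
Parts (i) and (ii) of the same lemma give, for $k\geq0$,
\[
t(C*E^{*(k+1)})=\beta(C,E)\,\beta(E,E)^k\,t(E)\,t(C*E^{*k})=t(C*E^{*k}).
\]
So $t(C*E^{*k})=t(C)$ for all $k$. Now $t(C)$ is the scalar by which an element $x\in G$ acts on a nonzero stalk $C_x$, and $x$ has finite order. Hence $t(C)$ is a root of unity.

Put $u=S(E)$. Proposition \ref{p:mult} and Lemma \ref{l:recog} show that there are roots of unity $\zeta_{C,k}$ with
\begin{equation}\label{e:key}
T_C*u^{*k}=S(C*E^{*k})=\zeta_{C,k}\,\Sh_{nk}(W_{C,nk})\qquad\text{for all }k\geq1 .
\end{equation}

\subsection{The eigenvalues of $u$}

Let $C\in CS_e(G)^F$ and $V\in\Irrep(G,F)$ be such that $\alpha=\omega_V(T_C)$ is nonzero. We claim that $z=\omega_V(u)$ is a root of unity.

First, $z\neq0$. Indeed, $C*E^{-1}$ is $F$-stable, and for any Weil structure on it the function $S(C*E^{-1})*u$ is a nonzero multiple of $T_C$, by Proposition \ref{p:mult} and the simplicity of $C$.

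Next, by \eqref{e:key} and Lemma \ref{l:int}, the numbers $\alpha z^k$ with $k\geq1$ are algebraic integers whose conjugates are bounded independently of $k$. They all lie in the number field $\Q(\alpha z,\alpha z^2)$. As in Kronecker's theorem, we use that a number field has only finitely many integers with conjugates below a given bound. So $\alpha z^k=\alpha z^{k'}$ for some $k\neq k'$, and the claim follows.

Let $k_0$ be a common multiple of the orders of these finitely many roots of unity. If $k_0\mid k$, then $\omega_V(T_C*u^{*k})=\omega_V(T_C)$ for all $C$ and all $V$, and therefore $T_C*u^{*k}=T_C$. Equation \eqref{e:key} becomes
\[
T_{C,\psi_C}=\zeta_{C,k}\,\Sh_{nk}(W_{C,nk}).
\]
This proves Theorem \ref{t:ref} with $m_e=nk_0$, and with it Theorem \ref{t:main}.\qed

\end{document}
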